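\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Tri}{\mathrm{Tri}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the annular mating-of-trees theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

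\begin{document}
\maketitle

\begin{abstract}
Di, Holden, Tu and Yu showed that a Liouville quantum gravity annulus of random modulus, decorated by a space-filling SLE loop, is encoded by a Brownian path in the half-plane. We give a short proof. Parallel flow lines cut a quantum wedge into independent triangles, and the annulus glued from two of them does not depend on which comes first. This symmetry identifies the interface, and the Cameron--Martin formula then identifies the field. The proof covers every $\gamma\in(0,2)$, including the value $\sqrt2$ excluded from the original statement.
\end{abstract}

\tableofcontents

\section{Introduction}

The mating-of-trees theorem of Duplantier, Miller and Sheffield~\cite{DMS21} describes a Liouville quantum gravity (LQG) surface, explored by an independent space-filling Schramm--Loewner evolution (SLE), in terms of a planar Brownian motion. The two coordinates record the quantum lengths of the left and right boundaries of the explored region. Many decorated planar maps are encoded by lattice walks in the same way, which makes the theorem a basic link between planar maps and LQG. After the plane, versions were proved for the sphere~\cite{MS19}, for the disk and half-plane~\cite{AG21}, and for certain quantum triangles~\cite{ASYZ24}.

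Di, Holden, Tu and Yu~\cite{DHTY26} recently obtained the first version for a surface that is not simply connected. They encode a class of oriented annular maps by lattice walks, and show that the limiting Brownian path encodes an LQG annulus with a space-filling loop. The second statement is their Theorem~1.2, whose proof occupies their Sections~4--6. In this paper we give a short proof of that theorem. We do not revisit their bijection, or the formula for the law of the modulus which they deduce from the theorem.

\subsection{Main result and proof outline}\label{sec:main}

Fix $\gamma\in(0,2)$ and put $\theta=\pi\gamma^2/4$. Our planar Brownian motions $(L,R)$ have covariance
\begin{equation}\label{eq:cov}
\mathrm{Var}\,L_t=\mathrm{Var}\,R_t=\frac{2t}{\sin\theta},\qquad \mathrm{Cov}(L_t,R_t)=-\frac{2t\cos\theta}{\sin\theta}.
\end{equation}
For $b>0$, run such a Brownian motion from $bi$ until it hits $\R$, reverse time, and translate the path horizontally so that it starts at $0$. Disintegrating the resulting law over its endpoint gives
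\begin{equation}\label{eq:path}
\int_\R B^{\gamma,\bH}_{0,-a+bi}\,da ,
\end{equation}
where $B^{\gamma,\bH}_{0,z}$ is the Brownian path measure from $0$ to $z$ in the upper half-plane $\bH$~\cite{LW04}. We use~\eqref{eq:path} to fix its normalization.

We represent the annulus of modulus $\tau$ by the cylinder $\cC_\tau=(\R/\Z)\times[0,\tau]$. The map $z\mapsto-ie^{2\pi iz}$ sends its \emph{bottom} circle to the outer boundary of the round annulus, its \emph{top} circle to the inner boundary, and $0$ to the root $-i$.

The Liouville field $\LF_\tau$ is the law of a free boundary Gaussian free field (GFF) on $\cC_\tau$ plus an independent constant sampled from Lebesgue measure. For $x$ on the bottom, put $\LF_\tau^{(\gamma,x)}=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/4}e^{\gamma\phi_\varepsilon(x)/2}\LF_\tau$, where $\phi_\varepsilon$ is the semicircle average. Let $\nu_\phi$ be the quantum length measure on the bottom. We only need the standard identity (see~\cite{DS11})
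\begin{equation}\label{eq:root}
\LF_\tau(d\phi)\,\nu_\phi(dx)=\LF_\tau^{(\gamma,x)}(d\phi)\,dx .
\end{equation}

The counterclockwise space-filling $\SLE_{16/\gamma^2}$ loop $\eta'$ is sampled in two stages. First draw the west-going flow line $\eta$ from $0$ of a Dirichlet GFF on $\cC_\tau$, conditioned to reach the top. Then fill the cut cylinder with the space-filling counterflow line. Its law is denoted by $\SLE^{\mathrm{loop}}_\tau$; see Definition~\ref{def:loop}.

The cut cylinder is a triangle. Its base is the bottom, its left side is one copy of $\eta$ followed by the top, and its right side is the other copy of $\eta$. In any triangle, the \emph{boundary length process} $(L,R)$ of the space-filling curve $\eta'$ is defined as follows. The quantum length of the right boundary of $\eta'([0,t])$ is $R_t$. The left boundary consists of an initial arc of the left side, of quantum length $L_t^-$, followed by an arc to $\eta'(t)$, of quantum length $L_t^+$. We set $L_t=L_t^+-L_t^-$.

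\begin{theorem}\label{thm:main}
For every $\gamma\in(0,2)$ there is a finite measure $m$ on $(0,\infty)$ with the following property. Sample $(\tau,\phi,\eta')$ from
\[
\LF_\tau^{(\gamma,0)}(d\phi)\,\SLE^{\mathrm{loop}}_\tau(d\eta')\,m(d\tau),
\]
and parameterize $\eta'$ by quantum area, starting from $0$. Then the boundary length process has law $\int_0^\infty\!\int_0^\infty B^{\gamma,\bH}_{0,-a+bi}\,da\,db$, and it almost surely determines the curve-decorated quantum surface $(\cC_\tau,\phi,\eta',0)$.
\end{theorem}

\begin{remark}
For $\gamma\ne\sqrt2$ this is \cite[Theorem~1.2]{DHTY26}, with the constant $C_\gamma$ there absorbed into $m$. A different route to $\gamma=\sqrt2$ is suggested in \cite[Remark~1.3]{DHTY26}. We define $\LF_\tau$ in the flat metric of the cylinder, as in \cite[Definition~2.2]{ARS22}. Moving to the round annulus adds $-Q\log|z|$, up to a constant. This term is not written in~\cite{DHTY26}, and we read the definition there as that of~\cite{ARS22}, on which it is based.
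\end{remark}

The proof has three steps.

First, flow lines started on the boundary of a weight $2$ quantum wedge cut it into independent triangles. The classical mating-of-trees theorem shows that each has boundary length process~\eqref{eq:path}. When the left side of a triangle is longer than the right side, we glue the two together and obtain an annulus with a seam.

Second, one more flow line divides the triangle into two independent triangles, and exchanging them does not change the annulus. So, given the field, the law of the seam satisfies detailed balance for the operation of drawing a second flow line. The law of the crossing flow line $\eta$ does too. The density of one with respect to the other must then take equal values at disjoint curves, and is therefore constant.

Third, the field obeys the Cameron--Martin formula for shifts supported away from the seam, because the wedge does. Knowing the law of the seam lets us remove this restriction, and the formula then gives the Laplace transform of the field.

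The idea of gluing a triangle to itself is from~\cite{DHTY26}; see~\cite{ASYZ24,AY24} for earlier self-gluings. The plan of identifying the curve through a second cut, and then the field away from the curve, is also from~\cite{DHTY26}. It descends from the resampling characterizations of SLE in~\cite{MS16b} and of Liouville fields in~\cite{ARS22,ASY22}. The region between two flow lines in a weight $2$ wedge was studied by Ang and Gwynne~\cite{AG21}. Characterizing a Gaussian measure by its behavior under shifts is classical, and related ideas are applied to conformal welding in~\cite{BJ25}.

What is new is the use of the wedge and of the exchange symmetry. They remove four parts of the original proof:
\begin{enumerate}[(1)]
\item the theory of quantum triangles with a $Q^-$ insertion and their mating-of-trees theorem~\cite{ASY22,ASYZ24}, which caused the restriction $\gamma\neq\sqrt2$;
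\item the decomposition into a quantum disk and a quantum cell along an east-going flow line;
\item the study of annulus flow lines that do not cross, including their endpoint continuity;
\item the two Markov chains, their irreducibility proofs, and the appeal to general Markov chain theory.
\end{enumerate}
We use no result of~\cite{DHTY26}. Our inputs are basic properties of the GFF and the simply connected results stated in Section~\ref{sec:prelim}.

\subsection*{Convention}
We set
\[
Q=\frac2\gamma+\frac\gamma2,\quad \kappa=\gamma^2,\quad\kappa'=\frac{16}\kappa,\quad\chi=\frac2\gamma-\frac\gamma2,\quad\lambda=\frac\pi\gamma,\quad\lambda'=\frac{\pi\gamma}4 .
\]
We use probabilistic language for $\sigma$-finite measures, and write $M[G]=\int G\,dM$ and $\|M\|=M[1]$. Subsets of a closed strip or cylinder carry the relative topology.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} lists the inputs. Section~\ref{sec:construction} builds the annulus and proves the exchange symmetry. Section~\ref{sec:ig} treats the crossing flow line, and Section~\ref{sec:char} proves Theorem~\ref{thm:main}.

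\section{Preliminaries}\label{sec:prelim}

\subsection{Imaginary geometry}

A \emph{flow line} always means a west-going flow line, that is, one of angle $\pi/2$. Imaginary geometry fields are pulled back by a conformal map $\varphi$ according to $h\mapsto h\circ\varphi-\chi\arg\varphi'$.

A \emph{triangle} is a region in $\overline\bH$ bounded by three simple arcs. Its \emph{base} is an interval of $\R$. Its \emph{left} and \emph{right sides} start at the two ends of the base and meet only at their common endpoint, the \emph{apex}. The left side does not return to the base. The right side may do so, and the triangle then consists of a \emph{main component}, adjacent to the left side, and a chain of \emph{pockets}.

\begin{definition}\label{def:field}
Map the main component of a triangle conformally onto $(-\infty,0)\times(0,1)$, and each pocket onto $(-\infty,0)\times(0,\infty)$. Choose the maps so that the base, right side and left side go to the lower, vertical and upper edges respectively. In these domains take independent GFFs with boundary value $\lambda'-\pi\chi$ on horizontal edges and $-\lambda$ on vertical edges. Their pullback, with $\arg\varphi'=0$ on the base, is the \emph{imaginary geometry field} of the triangle. Its space-filling counterflow line, from the left end of the base to the right end, is the \emph{space-filling curve} of the triangle.
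\end{definition}

This field has flow line boundary data on the two sides. In the main component the curve is a space-filling $\SLE_{\kappa'}(\frac{\kappa'}2-4;\frac{\kappa'}2-4)$, with force points at the apex and just right of the starting point. In a pocket both force points are at the starting point.

Suppose the triangle lies in a horizontal strip and part of its left side runs along the upper line. Then the boundary value on that part is again $\lambda'-\pi\chi$. Indeed $\arg\varphi'=0$ there, because a simple arc which crosses a strip and is orthogonal to both boundary lines has total turning zero.

We use the following standard facts.

\begin{enumerate}[({I}1)]
\item \emph{Flow lines in $\bH$} (\cite[Theorems~1.1--1.5 and Section~6]{MS16a}, \cite[Section~4]{MS17}; see also \cite[Sections~2.2 and~3]{AG21}). Let $h$ be a GFF on $\bH$ with boundary value $\lambda'-\pi\chi$. Its flow line from $x\in\R$ is an $\SLE_\kappa(-\frac\kappa2;\frac\kappa2-2)$. This curve is simple, avoids $(x,\infty)$, and a.s.\ misses any given point other than $x$. Two flow lines a.s.\ meet and agree from then on, so they bound a triangle. The space-filling counterflow line visits $\R$ from left to right. On reaching $x$, it has filled the region to the left of the flow line from $x$.

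Given finitely many flow lines, $h$ consists of independent GFFs with flow line boundary data in the complementary components. The remaining flow lines and the space-filling curve are those of these fields. In particular:
\begin{itemize}
\item the triangle between two flow lines carries its imaginary geometry field;
\item the region to the right of a flow line, mapped to a horizontal strip with $x\mapsto-\infty$ and $\infty\mapsto+\infty$, carries a GFF with constant boundary value $\lambda'-\pi\chi$;
\item in the region to the left, the reversed space-filling curve is a space-filling $\SLE_{\kappa'}$ from $x$ to $\infty$, sampled independently in each component.
\end{itemize}

\item \emph{Locality} (\cite[Theorems~1.2 and~2.4, Proposition~3.4]{MS16a}). Suppose that the domains and boundary data of two Dirichlet GFFs agree near the closure of a bounded relatively open set $U$. Then the laws of their restrictions to $U$ are equivalent. For the simply connected fields above, a flow line stopped on leaving $U$ is a measurable function of this restriction, and the function is the same for both fields.

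\item \emph{Positivity} (\cite[Lemma~2.5]{MW17}). Consider a GFF on a horizontal strip with boundary value $\lambda'-\pi\chi$, and a smooth simple arc through the interior from a point $x$ of the lower line to the upper line. With positive probability, the flow line from $x$ reaches the upper line without leaving a prescribed neighborhood of the arc.
\end{enumerate}

\subsection{Quantum wedges}

A quantum surface is a domain with a field, modulo the coordinate change $\psi\mapsto\psi\circ\varphi+Q\log|\varphi'|$. Quantum areas and lengths are carried along by $\varphi$. Quantum wedges are defined in \cite[Section~4]{DMS21}.

\begin{theorem}\label{thm:inputs}
Let $\gamma\in(0,2)$.
\begin{enumerate}[(a)]
\item {\upshape\cite[Proposition~1.7]{She16}} The law of a weight $2$ wedge is unchanged when its origin is moved along the boundary by a fixed quantum length.
\item {\upshape\cite[Theorem~1.2]{DMS21}} An independent $\SLE_\kappa(-\frac\kappa2;\frac\kappa2-2)$ cuts a weight $2$ wedge into independent wedges, of weight $2-\frac{\gamma^2}2$ on the left and $\frac{\gamma^2}2$ on the right.
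\item {\upshape\cite[Theorems~1.9 and~1.11]{DMS21}} Explore a weight $2-\frac{\gamma^2}2$ wedge from its origin by an independent space-filling $\SLE_{\kappa'}$, parameterized by quantum area. The changes in length of the two boundary arcs of the unexplored region form a Brownian motion with covariance~\eqref{eq:cov}. This Brownian motion a.s.\ determines the curve-decorated wedge.
\end{enumerate}
\end{theorem}

Part (c) is stated in this form in \cite[Theorem~A]{AG21}. The computation of the covariance was completed in~\cite{GHMS17,ARS21}.

We need an explicit field only for the weight $\frac{\gamma^2}2$ wedge. Embed it in $\cS=\R\times[0,\pi]$ with its origin at $-\infty$. The averages of the field $\psi$ over vertical segments tend to $-\infty$ at the origin. The \emph{$n$-th embedding} is the one in which they first reach $-n$ on $\{0\}\times[0,\pi]$. Every compact part of the strip lies in the right half-strip $\{\mathrm{Re}\,z>0\}$ once $n$ is large.

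By definition of the wedge, in the $n$-th embedding $\psi$ is a free boundary GFF with average $-n$ on $\{0\}\times[0,\pi]$, whose vertical averages in the left half-strip have been replaced by an independent process. So if $U$ is open, with compact closure in the right half-strip, then
\begin{equation}\label{eq:markov}
\psi=\psi^U+\fh,\qquad\text{with $\psi^U$ and $\fh$ independent.}
\end{equation}
Here $\psi^U$ is a GFF in $U$, free on $U\cap\partial\cS$ and zero on the rest of the boundary. The field $\fh$ is harmonic in $U$, with zero normal derivative on $U\cap\partial\cS$.

We also use three regularity facts.
\begin{itemize}
\item The quantum length of an arc of a flow line is the same from both sides, and is determined by the field in any neighborhood of the arc~\cite{She16}.
\item Flow lines have dimension less than $2$ and are locally removable: a homeomorphism of an open set which is conformal off the curve is conformal~\cite{RS05,JS00}.
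\item Call a distribution \emph{regular} if it belongs locally, up to the boundary, to $H^{-s}$ for every $s>0$. The field $\psi$ on $\cS$ is regular. A regular distribution is determined by its restriction to the complement of a closed set of dimension less than $2$, since such a set has zero $H^s$-capacity for small $s$~\cite[Chapter~5]{AH96}.
\end{itemize}

\section{Construction of the annulus from a quantum wedge}\label{sec:construction}

In Section~\ref{sec:triangles} we cut a wedge into triangles and find their boundary length processes. In Section~\ref{sec:closing} we glue a triangle to itself and prove the exchange symmetry.

\subsection{Triangles between flow lines}\label{sec:triangles}

Take a weight $2$ wedge embedded in $\bH$, and an independent field $h$ as in (I1). For $s\in\R$, let $x_s$ be the boundary point at signed quantum length $s$ from the origin, and let $\zeta_s$ be the flow line from $x_s$. Write $\cW_s^-$ and $\cW_s^+$ for the quantum surfaces to the left and right of $\zeta_s$. For $s<t$, let $\cT_{s,t}$ be the quantum surface given by the triangle between $\zeta_s$ and $\zeta_t$; see Figure~\ref{fig}. We write $b$, $\ell$ and $r$ for the quantum lengths of the base, left side and right side of a triangle.

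\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-1,0)--(5.6,0);
\draw[thick] (0,0) to[out=85,in=205] (1.8,2) to[out=25,in=200] (3.4,2.5) to[out=20,in=250] (4,3.1);
\draw[thick] (2,0) to[out=90,in=280] (1.8,2);
\draw[thick] (4.4,0) to[out=95,in=290] (3.4,2.5);
\node[below] at (0,0) {$x_0$};
\node[below] at (2,0) {$x_s$};
\node[below] at (4.4,0) {$x_b$};
\node at (1.05,0.6) {$\cT_1$};
\node at (3.1,0.8) {$\cT_2$};
\node at (0.25,1.45) {$\zeta_0$};
\node at (2.2,1.4) {$\zeta_s$};
\node at (4.3,1.5) {$\zeta_b$};
\end{tikzpicture}
\caption{The flow line $\zeta_s$ divides $\cT_{0,b}$ into the independent triangles $\cT_1=\cT_{0,s}$ and $\cT_2=\cT_{s,b}$. For $\gamma>\sqrt2$ each flow line also touches $\R$ on its left, which creates pockets.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:triangles}
\begin{enumerate}[(i)]
\item The law $\Tri_b$ of $\cT_{s,s+b}$ does not depend on $s$. For $s<t<u$, the triangles $\cT_{s,t}$ and $\cT_{t,u}$ are independent.
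\item Decorate a sample from $\Tri_b$ by its space-filling curve. The boundary length process has law~\eqref{eq:path}, with $a=\ell-r$, and it a.s.\ determines the decorated triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (i) follows from Theorem~\ref{thm:inputs}(a). By Theorem~\ref{thm:inputs}(b) and (I1), the wedges $\cW_t^-$ and $\cW_t^+$, each with its part of $h$, are independent. The first determines $\cT_{s,t}$ with its curve, and the second determines $\cT_{t,u}$ with its curve. This proves (i).

For (ii), parameterize the space-filling curve $\eta'$ of $h$ by quantum area, with $\eta'(0)=x_0$. For $t\le0$, let $Z_t=(L_t,R_t)$ be the change, relative to time $0$, in the left and right boundary lengths of $\eta'((-\infty,t])$. By (I1) and Theorem~\ref{thm:inputs}(b),(c), $(Z_{-t})_{t\ge0}$ is a Brownian motion which determines the decorated wedge $\cW_0^-$.

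Let $\sigma<0$ be the time when $\eta'$ reaches $x_{-b}$. Then $\eta'([\sigma,0])=\cT_{-b,0}$, and the boundary length process of this triangle is $Z'=(Z_{\sigma+t}-Z_\sigma)_{0\le t\le-\sigma}$. Its endpoint is $(r-\ell,b)$. We have $R_\sigma=-b$ and $R\ge-b$ on $[\sigma,0]$. Brownian motion crosses a level immediately after hitting it, so $-\sigma$ is the first time that $R_{-t}$ hits $-b$. Hence $Z'$ has law~\eqref{eq:path}.

Let $Z''$ be the boundary length process of $\cW_{-b}^-$. The decorated triangle is a function of $Z$, hence of $(Z',Z'')$. The pair formed by the decorated triangle and $Z'$ is independent of $Z''$, by the proof of (i). So the decorated triangle is a function of $Z'$ alone.
\end{proof}

\subsection{Closing a triangle and the exchange symmetry}\label{sec:closing}

A \emph{crossing} of $\cC_\tau$ is a simple curve from the bottom to the top which meets the top only at its endpoint, and whose lift started at $x\in\R$ avoids $(x,\infty)$. Cutting along a crossing $\eta$ gives a triangle $T_\eta$ with base $[x,x+1]$, as described in Section~\ref{sec:main}.

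For $y$ on the bottom, run the flow line from $y$ of the imaginary geometry field of $T_\eta$ until it hits a side. Let $K_y(\eta,\cdot)$ be its law, restricted to the event that it reaches the top without meeting $\eta$. This is a sub-probability measure on the crossings disjoint from $\eta$, and it is zero if $y\in\eta$. For a finite measure $\nu$ on the bottom, put $K_\nu=\int K_y\,\nu(dy)$.

Now take a triangle with $\ell>r$. Identify its right side with the initial arc of length $r$ of its left side, according to quantum length. The result is a topological annulus. A \emph{closing map} is a homeomorphism $\Phi$ from this annulus onto some $\cC_\tau$ which sends the base to the bottom and is conformal inside the triangle. The image of the glued arcs is a crossing $\eta$, which we call the \emph{seam}. Put $\Tri=\int_0^\infty\Tri_b\,db$.

\begin{proposition}\label{prop:exchange}
For $\Tri$-a.e.\ triangle with $\ell>r$, a closing map exists and is unique up to rotation, and the field it induces on $\cC_\tau\setminus\eta$ has a unique regular extension $\phi$. Let $P$ be the law of $(\tau,\phi,\eta)$ under $\Tri|_{\{\ell>r\}}$, with the rotation chosen uniformly. Then the measure\footnote{Initially $\nu_\phi$ means the image of the length measure of the base, recorded together with $\phi$. It is in fact the usual boundary measure of $\phi$. This holds off $\eta$ by the usual coordinate change rule, since near a point off the seam $\Phi$ is determined by the field elsewhere (see the proof of Lemma~\ref{lem:CM}). It then holds everywhere, since by~\eqref{eq:product} the seam avoids any given short arc with positive conditional probability.}
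\begin{equation}\label{eq:two}
P(d\tau,d\phi,d\eta)\,K_{\nu_\phi}(\eta,d\widetilde\eta)
\end{equation}
is invariant under exchanging $\eta$ and $\widetilde\eta$.
\end{proposition}

\begin{proof}
Sample $(s,b)$ from Lebesgue measure on $\{0<s<b\}$, and put $\cT=\cT_{0,b}$, $\cT_1=\cT_{0,s}$ and $\cT_2=\cT_{s,b}$. Stop $\zeta_s$ when it hits a side of $\cT$. By (I1) and Lemma~\ref{lem:triangles}(i), this configuration has two descriptions.
\begin{enumerate}[(A)]
\item The triangle $\cT$ has law $\Tri$. Given $\cT$, the point $x_s$ is sampled from the length measure of the base, and $\zeta_s$ is the flow line from $x_s$ of the imaginary geometry field of $\cT$.
\item The pair $(\cT_1,\cT_2)$ has law $\Tri\otimes\Tri$.
\end{enumerate}
Let $\ell_i,r_i$ be the side lengths of $\cT_i$, and consider the event
\[
D=\{r_1<\ell_2,\ r_2<\ell_1\}.
\]
The inequality $r_1<\ell_2$ says that $\zeta_s$ ends on the left side of $\cT$, before the apex. In that case $r=r_2$, and the endpoint lies at length $\ell_1$ along the left side. So $D$ is exactly the event that $\ell>r$ and $\zeta_s$ reaches the unglued part of the left side without meeting the glued arcs. By (A), (I2) and (I3), it has positive conditional measure given any $\cT$ with $\ell>r$.

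On $D$, the annulus is obtained from $\cT_1$ and $\cT_2$ by gluing the right side of each to an initial arc of the left side of the other. It has two disjoint seams. The first comes from $\zeta_0$ and $\zeta_b$, and the second is $\zeta_s$. Exchanging $\cT_1$ and $\cT_2$ exchanges the seams, and by (B) it preserves the law of the pair restricted to $D$.

The complement of the first seam is part of $\cT\subset\cW_0^+$. Embedding $\cW_0^+$ in $\cS$ therefore gives a chart on this complement, boundary points included. In this chart the field is regular and the second seam is a flow line. By the exchange symmetry, the complement of the second seam a.e.\ has a chart of the same kind. The two charts cover the annulus. They are compatible, because off the seams both give the conformal structure and field of $\cT_1$ and $\cT_2$. So the annulus is a compact bordered Riemann surface with a regular field, and uniformizing it gives a closing map.

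Both seams are locally removable and have dimension less than $2$. Hence any two closing maps of $\cT$ differ by a rotation, and the regular extension of the field is unique. Since $D$ has positive conditional measure, this proves the first assertion. It also shows that, up to rotation, $(\tau,\phi,\eta)$ is a function of $\cT$ alone, and that the annulus with both seams is a function of $(\cT_1,\cT_2)$.

Finally, apply a uniform rotation and call the second seam $\widetilde\eta$. By (A), the law of $(\tau,\phi,\eta,\widetilde\eta)$ on $D$ is~\eqref{eq:two}. By (B), this law is symmetric in $\eta$ and $\widetilde\eta$.
\end{proof}

\section{The crossing flow line in the annulus}\label{sec:ig}

In this section we define the space-filling loop, and show that the crossing flow line has the symmetry found in Proposition~\ref{prop:exchange}. Fix $\tau$, and let $h$ be a GFF on $\cC_\tau$ with boundary value $\lambda'-\pi\chi$ on both circles.

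A \emph{smooth crossing} is a smooth simple arc from the bottom to the top which meets the boundary only at its endpoints, and does so transversally. A \emph{tube} is one of the two relatively open regions between two disjoint smooth crossings. Every crossing lies in a tube, and two disjoint crossings lie in tubes with disjoint closures. A fixed countable family of tubes suffices for these statements.

A tube $U$ lifts to the strip. By (I2), the flow line of $h$ from a bottom point $x\in U$ is therefore defined, as a function of $h|_U$, until it leaves $U$ or reaches the top. The curves obtained from two tubes agree until one of them leaves its tube. Let $E_x$ be the event that the flow line reaches the top inside some tube, and on $E_x$ call the resulting crossing $\eta_x$. The probability of $E_x$ is positive by (I3), and does not depend on $x$ by rotation invariance. Let $\sm_x$ be the law of $\eta_x$ conditioned on $E_x$.

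\begin{lemma}\label{lem:local}
On $E_x$, the conditional law of $h$ given $\eta_x$ is that of the imaginary geometry field of $T_{\eta_x}$.
\end{lemma}

\begin{proof}
Put $A=\eta_x$ on $E_x$ and $A=\cC_\tau$ otherwise. For open $V$, the field $h|_V$ determines whether $A\subset V$, and determines $A$ on that event. So $A$ is a local set \cite[Lemma~3.9]{SS13}. Conditionally on $A$ and the field infinitesimally near it, $h$ is a zero boundary GFF off $A$ plus a harmonic function.

The boundary behavior of this function along $A$ is unchanged if we also condition on $h$ outside a tube $U$ containing $A$ \cite[Proposition~3.8]{MS16a}. After this conditioning, the harmonic function in $U\setminus A$ is read off from $h|_U$ by the same rule as for the field on the strip. By (I1) and (I2), it has flow line boundary data along $A$. On the rest of the boundary it has the value $\lambda'-\pi\chi$. These are the boundary data of Definition~\ref{def:field}.
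\end{proof}

\begin{definition}\label{def:loop}
Sample $\eta$ from $\sm_0$, and then let $\eta'$ be the space-filling curve of $T_\eta$. We write $\SLE^{\mathrm{loop}}_\tau$ for the law of $\eta'$, viewed as a loop in $\cC_\tau$ rooted at $0$.
\end{definition}

This is the rooted loop of \cite[Section~5]{DHTY26}. The flow line there is built by the same local rule, and is conditioned to reach the top before its lift meets one of its own translates. That is the event $E_0$. We never need to continue the curve on the complementary event.

\begin{lemma}\label{lem:ig}
Let $\nu$ be a finite measure with full support on the bottom, and put $\sm_\nu=\int\sm_x\,\nu(dx)$.
\begin{enumerate}[(i)]
\item For every tube $U$, we have $\sm_\nu[\eta\subset U]>0$.
\item For every crossing $\eta$, the measure $K_\nu(\eta,\cdot)$ is equivalent to the restriction of $\sm_\nu$ to the crossings disjoint from $\eta$. In particular it is nonzero.
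\item The measure $\sm_\nu(d\eta)K_\nu(\eta,d\widetilde\eta)$ is symmetric in $\eta$ and $\widetilde\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from (I2) and (I3).

For (ii), let $U$ be a tube whose closure avoids $\eta$. By (I2), $h$ and the imaginary geometry field of $T_\eta$ have equivalent laws in $U$, and their flow lines in $U$ are given by the same function. So for each $y$, the measures $K_y(\eta,\cdot)$ and $\sm_y$ are equivalent on the crossings contained in $U$. Countably many such tubes cover all crossings disjoint from $\eta$. Now integrate over $y$.

For (iii), Lemma~\ref{lem:local} and (I2) show that $\mathbb P[E_x]\,\sm_x(d\eta)K_y(\eta,d\widetilde\eta)$ is the law of $(\eta_x,\eta_y)$ restricted to the event $E_x\cap E_y\cap\{\eta_x\cap\eta_y=\emptyset\}$. The same is true of $\mathbb P[E_y]\,\sm_y(d\widetilde\eta)K_x(\widetilde\eta,d\eta)$. Since $\mathbb P[E_x]=\mathbb P[E_y]$, integrating against $\nu(dx)\nu(dy)$ gives the claim.
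\end{proof}

\section{Identification of the annulus}\label{sec:char}

We now identify the measure $P$ of Proposition~\ref{prop:exchange}. Section~\ref{sec:interface} finds the conditional law of the seam given the field, and Section~\ref{sec:field} finds the law of the field.

\subsection{The law of the interface}\label{sec:interface}

\begin{lemma}\label{lem:unique}
Let $\nu$ be as in Lemma~\ref{lem:ig}, and let $p$ be a finite measure on crossings such that $p(d\eta)K_\nu(\eta,d\widetilde\eta)$ is symmetric. Then $p$ is a multiple of $\sm_\nu$.
\end{lemma}

\begin{proof}
If $\sm_\nu[N]=0$, then symmetry and Lemma~\ref{lem:ig}(ii) give
\[
\int_N\|K_\nu(\eta,\cdot)\|\,p(d\eta)=\int K_\nu(\eta,N)\,p(d\eta)=0,
\]
and hence $p[N]=0$. So $p=u\,\sm_\nu$ for some function $u$. Both $\sm_\nu(d\eta)K_\nu(\eta,d\widetilde\eta)$ and its product with $u(\eta)$ are symmetric. Using Lemma~\ref{lem:ig}(ii) again, we get
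\begin{equation}\label{eq:equal}
u(\eta)=u(\widetilde\eta)\qquad\text{for $\sm_\nu\otimes\sm_\nu$-a.e.\ disjoint pair }(\eta,\widetilde\eta).
\end{equation}

Given a tube $U$, choose a tube $V$ disjoint from it. Then~\eqref{eq:equal} holds a.e.\ on the product set $\{\eta\subset U\}\times\{\widetilde\eta\subset V\}$, and both factors have positive mass. By Fubini's theorem, $u$ is a.e.\ equal to a constant $c(U)$ on $\{\eta\subset U\}$.

Two tubes containing the same smooth crossing $\alpha$ contain a common tube, so they have the same constant. Call it $c(\alpha)$. Since tubes are open, $c(\alpha)$ is locally constant in $\alpha$. Any two smooth crossings are isotopic when their endpoints are allowed to slide along the boundary, so $c(\alpha)$ is constant. Every tube contains a smooth crossing, and countably many tubes cover all crossings. Thus $u$ is a.e.\ constant.
\end{proof}

The base length is $b=\|\nu_\phi\|$, and $P[b\le n]\le n$ by the definition of $\Tri$. So we may disintegrate $P$ over $(\tau,\phi)$. By Proposition~\ref{prop:exchange} and Lemma~\ref{lem:unique}, the conditional law of $\eta$ is $b^{-1}\sm_{\nu_\phi}$. Writing $M$ for the law of $(\tau,\phi)$ under $b^{-1}P$, we obtain
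\begin{equation}\label{eq:product}
P(d\tau,d\phi,d\eta)=M(d\tau,d\phi)\int\sm_x(d\eta)\,\nu_\phi(dx).
\end{equation}
Moreover, $M[b\in I]<\infty$ for every compact $I\subset(0,\infty)$.

\subsection{The law of the field}\label{sec:field}

A \emph{test function} is a smooth function $f$ on $\cC_1$ with zero normal derivative on the boundary. We view it as a function on every $\cC_\tau$ by stretching vertically. For a regular field $\phi$, put
\[
(\phi,f)_\nabla=-\frac1{2\pi}\langle\phi,\Delta f\rangle,\qquad e_f(\phi)=\exp\Big((\phi,f)_\nabla-\frac12(f,f)_\nabla\Big).
\]

\begin{lemma}\label{lem:CM}
Let $f$ be a test function, and let $G\ge0$ be a measurable function which vanishes unless $\eta\cap\supp f=\emptyset$. Then
\[
P[G(\tau,\phi+f,\eta)]=P[G(\tau,\phi,\eta)\,e_f(\phi)].
\]
\end{lemma}

\begin{proof}
We realize $\cT_{0,b}$ inside $\cW_0^+$. By Theorem~\ref{thm:inputs}(b) and (I1), a sample from $\Tri$ is obtained as follows. Take a weight $\frac{\gamma^2}2$ wedge $(\cS,\psi)$, sample $x$ from the length measure of the lower line, and run the flow line $\zeta$ from $x$ of an independent GFF until it reaches the upper line. The triangle is the region to the left of $\zeta$. When $\ell>r$, the glued arcs are $\zeta$ and an initial ray of the upper line. Normalize $\Phi$ so that the seam starts at an independent uniform point $\omega$.

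Let $E=\{\ell>r,\ \eta\cap\supp f=\emptyset\}$. On $E$, put $g=f\circ\Phi$ in the triangle and $g=0$ elsewhere. Away from the glued arcs, $\Phi$ extends across $\partial\cS$ by Schwarz reflection. So $g$ is smooth and compactly supported, and has zero normal derivative. For the same reason, $\log|\Phi'|$ is harmonic with zero normal derivative near $\supp g$. Since $\psi=\phi\circ\Phi+Q\log|\Phi'|$, Green's formula gives
\begin{equation}\label{eq:same}
e_g(\psi)=e_f(\phi).
\end{equation}
Consider the map $\Theta:(\psi,\zeta,\omega)\mapsto(\psi+g,\zeta,\omega)$ on $E$. It does not change the field near the glued arcs. Hence it preserves $\Phi$, $\tau$, $\eta$ and $g$, and it replaces $\phi$ by $\phi+f$. Its inverse subtracts $g$.

The shift $g$ is random, so we condition before applying the Cameron--Martin formula. Let $n\ge1$, and let $U$ be a finite union of open rational rectangles intersected with $\cS$, with closure in the right half-strip. Let $E_{n,U}\subset E$ be the event that, in the $n$-th embedding, $\overline U$ avoids the glued arcs and $\supp g\subset U$. These countably many events cover $E$.

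Decompose $\psi$ as in~\eqref{eq:markov}. We claim that $(\fh,\zeta,\omega)$ determines $E_{n,U}$, and determines $g$ on that event. Indeed, $\ell>r$ and $\overline U$ avoids the glued arcs exactly when two conditions hold: $\zeta$ avoids $\overline U$, and $\zeta$ is shorter in quantum length than the upper line up to its first point in $\zeta\cup\overline U$. Both conditions involve only $\zeta$ and the field off $\overline U$. When they hold, the same data determine the gluing, and so with $\omega$ they determine $\Phi$. This proves the claim.

Off $\overline U$, the length measure from which $x$ is sampled also depends only on $\fh$. So on $E_{n,U}$, conditionally on $(\fh,\zeta,\omega)$, the field $\psi^U$ is still a GFF in $U$, and $g$ is a fixed smooth function supported in $U$. Also $(\fh,g)_\nabla=0$. The Cameron--Martin formula and~\eqref{eq:same} give, for every measurable $F\ge0$,
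\begin{equation}\label{eq:piece}
\int_{E_{n,U}}F\circ\Theta=\int_{E_{n,U}}F\,e_f(\phi).
\end{equation}

On $E_{n,U}$, neither $\Theta$ nor its inverse alters the field in the left half-strip, so both preserve the $n$-th embedding. Thus each $E_{n,U}$ is $\Theta$-invariant. Taking successive differences partitions $E$ into invariant events, each contained in some $E_{n,U}$. Apply~\eqref{eq:piece} to $G$ times the indicator of each part, and sum.
\end{proof}

\begin{proposition}\label{prop:field}
There is a finite measure $m$ such that $M(d\tau,d\phi)=\LF_\tau(d\phi)\,m(d\tau)$.
\end{proposition}

\begin{proof}
We first show that, for every test function $f$ and every measurable $G\ge0$,
\begin{equation}\label{eq:CM}
M[G(\tau,\phi+f)]=M[G(\tau,\phi)\,e_f(\phi)].
\end{equation}
Suppose that $f$ vanishes on a vertical band $J\times[0,\tau]$, where $J$ is a nonempty open arc. Put
\[
w(\tau,\phi)=\int\sm_x[\eta\cap\supp f=\emptyset]\,\nu_\phi(dx).
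\]
This is finite, and it is positive by Lemma~\ref{lem:ig}(i). Only points $x\notin\supp f$ contribute, so $w(\tau,\phi+f)=w(\tau,\phi)$. Apply Lemma~\ref{lem:CM} to the function $w^{-1}G\,\mathbf 1\{\eta\cap\supp f=\emptyset\}$, and integrate out $\eta$ using~\eqref{eq:product}. This gives~\eqref{eq:CM} for such $f$.

If~\eqref{eq:CM} holds for $f_1$ and $f_2$, then it holds for $f_1+f_2$, because $e_{f_1}(\phi-f_2)\,e_{f_2}(\phi)=e_{f_1+f_2}(\phi)$. A smooth partition of unity in the horizontal coordinate writes any test function as a sum of two test functions that each vanish on a band. So~\eqref{eq:CM} holds in general.

Taking $f$ constant shows that $M$ is invariant under adding constants to $\phi$. Write $\phi=\phi^\circ+\overline\phi$, where $\overline\phi$ is the mean of $\phi$. Put $I=[1,e^{\gamma/2}]$, and let $M^\circ$ be the law of $(\tau,\phi^\circ)$ under the finite measure $M|_{\{b\in I\}}$. Since $b(\phi+c)=e^{\gamma c/2}b(\phi)$, we have $\int_\R\mathbf 1\{b(\phi+c)\in I\}\,dc=1$. Therefore
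\begin{equation}\label{eq:zero}
\begin{aligned}
M[G]&=\int_\R M\big[G(\tau,\phi)\,\mathbf 1\{b(\phi+c)\in I\}\big]\,dc\\
&=\int_\R M\big[G(\tau,\phi-c)\,\mathbf 1\{b(\phi)\in I\}\big]\,dc
=M^\circ\Big[\int_\R G(\tau,\phi^\circ+c)\,dc\Big].
\end{aligned}
\end{equation}

Now take $f$ of mean zero and $G=G_0(\tau)\,\mathbf 1\{\overline\phi\in[0,1]\}$ in~\eqref{eq:CM}. By~\eqref{eq:zero}, we get $M^\circ[G_0(\tau)]=M^\circ[G_0(\tau)\,e_f(\phi^\circ)]$ for all $G_0\geq0$. In other words,
\[
M^\circ\big[e^{(\phi^\circ,f)_\nabla}\,\big|\,\tau\big]=e^{\frac12(f,f)_\nabla}.
\]
Let $f$ range over the finite rational combinations of the nonconstant Neumann eigenfunctions. These are products of sines and cosines, so after stretching they are the same for all $\tau$. It follows that, given $\tau$, the field $\phi^\circ$ is a free boundary GFF with mean zero. Together with~\eqref{eq:zero}, this proves the proposition, with $m$ the law of $\tau$ under $M^\circ$.
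\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:product}, Proposition~\ref{prop:field} and~\eqref{eq:root},
\[
P(d\tau,d\phi,d\eta)=m(d\tau)\int_{\R/\Z}\LF_\tau^{(\gamma,x)}(d\phi)\,\sm_x(d\eta)\,dx .
\]
After rotating the starting point of $\eta$ to $0$, this law becomes $\LF_\tau^{(\gamma,0)}(d\phi)\,\sm_0(d\eta)\,m(d\tau)$. By the definition of $P$, cutting a sample from the latter measure along $\eta$ gives a triangle with law $\Tri|_{\{\ell>r\}}$.

By Definition~\ref{def:loop}, the loop $\eta'$ is the space-filling curve of this triangle. Integrate Lemma~\ref{lem:triangles}(ii) over $b>0$ and restrict to $a=\ell-r>0$. This shows that the boundary length process has law $\int_0^\infty\!\int_0^\infty B^{\gamma,\bH}_{0,-a+bi}\,da\,db$. By the same lemma it determines the decorated triangle, which determines the decorated annulus by the uniqueness in Proposition~\ref{prop:exchange}.
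\end{proof}

\end{document}
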